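\documentclass[leqno]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\ka{\kappa}
\def\Om{\Omega}
\def\pa{\partial}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\TT{\mathbb T}
\def\E{\mathbb E\,}
\def\M{\mathbf M}
\def\ms{\medskip}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Spectral gap criteria and Cheeger inequalities\\ for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
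\maketitle

\begin{abstract}
We compare the bottom $\la$ of the spectrum of the Laplacian on coexact $k$-forms with the best constant $h$ in the linear isoperimetric inequality for real $k$-dimensional boundaries. Under a bound on the local geometry we obtain estimates which involve neither the volume nor the diameter. On a manifold of subexponential growth, $\la>0$ if and only if $h>0$. This gives a geometric necessary and sufficient condition for the Maxwell operator in an unbounded uniformly Lipschitz domain to have a spectral gap. If the volume entropy is $\mu$, then $h>\mu/2$ implies $\la>0$, and $\la>\mu^2/4$ implies $h>0$. Both thresholds are sharp. For the finite normal coverings of any closed manifold we prove that $\la\ge ch^3$, with $c$ depending only on the base. For these classes of manifolds the results answer, in every degree, a question asked by J.~Cheeger in 1970.
\end{abstract}

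\section{Introduction}\label{S:intro}

In 1970, J.~Cheeger \cite{Cheeger} showed that the first positive eigenvalue of the Laplacian on a closed Riemannian manifold is at least $h^2/4$, where $h$ is the isoperimetric constant. In 1982, P.~Buser \cite{Buser} obtained an estimate in the opposite direction under a lower bound for the Ricci curvature. Neither inequality involves the size of the manifold. They therefore remain useful on non-compact manifolds and along infinite families of coverings, where they identify a spectral gap with a linear isoperimetric inequality.

Cheeger asked for a counterpart of his inequality for differential forms, and the question is Problem 79 in S.-T.~Yau's list \cite{Yau}. Let $\la_k$ be the bottom of the positive spectrum of $d^*d$ on $k$-forms. The natural geometric quantity to compare it with is the best constant $h_k$ in the inequality
\begin{equation}\label{E:iso}
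h_k\Fill(z)\le \M(z).
\end{equation}
Here $z$ is a $k$-dimensional boundary with real coefficients, $\M(z)$ is its mass, and $\Fill(z)$ is the least mass needed to fill it. On a closed oriented $n$-manifold, $\la_{n-1}$ and $h_{n-1}$ are the two quantities in Cheeger's theorem.

For $k=1$, M.~Lipnowski and M.~Stern \cite{LS} compared these quantities on coverings of a closed hyperbolic manifold, with constants depending on the volume of the covering. C.G.~Rudd \cite{Rudd} did so on closed hyperbolic 3-manifolds, with constants polynomial in the volume. A.~Boulanger and G.~Courtois \cite{BC} proved that $\la_1\ge\min(1,Ch_1)^2$, where $C$ depends on the curvature bounds and on the diameter. They also showed that $C$ cannot be universal. J.~Zung \cite{Zung} treated all degrees on closed manifolds of bounded geometry, again at the cost of a power of the volume. A refinement for $k=1$ is given in \cite{Rudd26}. All these estimates degenerate as the manifold grows. They do not apply to non-compact manifolds, and they leave open whether a uniform inequality \eqref{E:iso} on a family of coverings forces a uniform spectral gap.

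The non-compact question arises in electromagnetism. The Maxwell operator in a domain $\Om\subset\R^3$ with perfectly conducting walls has no spectrum in a punctured neighborhood of $0$ exactly when $\la_1(\Om)>0$, that is, when the curl has closed range in $L^2(\Om)$. D.~Pauly and M.~Waurick \cite{PW} recently proved that for a bi-Lipschitz image of a cuboid this holds if and only if the cuboid is bounded in two directions. We refer to \cite{FM} for the essential spectrum in unbounded domains and to \cite{Savo} for convex bodies. To our knowledge no geometric criterion was available for domains of general shape and topology.

In this paper we remove the dependence on the size in two situations. The first is that of slow volume growth. We prove that if the local geometry is bounded and the growth is subexponential, then
\begin{equation}\label{E:equiv}
\la_k>0\quad\Longleftrightarrow\quad h_k>0 .
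\end{equation}
This covers all uniformly Lipschitz domains in $\R^n$. Thus the Maxwell operator has a gap precisely when the closed curves which bound in $\Om$ can be filled with area at most proportional to their length. We also determine exactly how much exponential growth each implication in \eqref{E:equiv} tolerates.

The second situation is that of finite normal coverings $X$ of a closed manifold $X_0$. Here no growth condition is needed, and we prove that
\begin{equation}\label{E:cubic}
\la_k(X)\ge c(X_0)\,h_k(X)^3 .
\end{equation}
Finiteness matters: \eqref{E:cubic} is false for the universal covering of a hyperbolic 3-manifold. We do not know whether the exponent $3$ can be lowered to Cheeger's exponent $2$.

The implication from left to right in \eqref{E:equiv} is close in spirit to the theorems on $p$-independence of the $L^p$ spectrum \cite{Sturm, Char, BK}. Similar statements are known for band matrices which are bounded below \cite{ABK, Tessera}, and thresholds of the same nature occur in the $L^p$ cohomology of negatively curved manifolds \cite{Pansu}. The difficulty in the other implication is that $d$ has a large kernel and cokernel, while \eqref{E:iso} provides no linear filling operator to interpolate. We use instead the fact that every part of a mass minimizing chain is again minimizing. It allows us to insert any slowly varying weight into \eqref{E:iso}, and we then adapt the weight to the form under consideration.

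\section{Main results}\label{S:main}

Let $X$ be a connected smooth Riemannian manifold of dimension $n$. It need not be complete; for example, it may be a domain in $\R^n$. We denote by $\rho$ the distance measured along paths in $X$, and by $B(x,R)$ the corresponding balls.

\begin{definition}\label{D:reg}
{\rm
Let $L\ge1$. We call $X$ {\it $L$-regular} if it has an open covering $\{U_i\}$ such that

(a) each $U_i$ meets at most $L$ sets of the covering;

(b) there are diffeomorphisms $\Phi_i:(-1,1)^n\to U_i$ such that the differentials of $\Phi_i$ and $\Phi_i^{-1}$ have norms at most $L$;

(c) there is a smooth partition of unity $\{\chi_i\}$ with $\chi_i\ge0$, $\supp\chi_i\subset U_i$ and $|d\chi_i|\le L$. The supports are closed in $X$ but need not be compact.
}
\end{definition}

Complete manifolds with bounded curvature and positive injectivity radius are $L$-regular. So are all coverings of a closed manifold, with $L$ depending only on the base.

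A domain $\Om\subset\R^n$ is {\it uniformly Lipschitz} if, in a ball of fixed radius about each boundary point, it is the region above the graph of a function $f$ with a fixed Lipschitz constant, in suitable orthogonal coordinates. Such a domain is $L$-regular. Indeed, near the boundary one can use the charts
$$
(x',t)\mapsto \big(x',\,at+(f*\theta_t)(x')\big),\qquad t>0,
$$
where $\theta_t$ is a mollifier of width $t$ and $a$ is a large constant. A partition of unity is obtained by restriction from $\R^n$.

Throughout, $c$ and $C$ are positive constants which depend only on $n$ and $L$, unless stated otherwise.

Fix $k\in\{0,\dots,n-1\}$. We consider $d$ on the domain $\Dom d$ of all $k$-forms $\al\in L^2$ with $d\al\in L^2$ in the sense of distributions. Let $\la=\la_k(X)$ be the largest number such that
\begin{equation}\label{E:lambda}
\la\,\dist(\al,\ker d)^2\le\|d\al\|_2^2,\qquad \al\in\Dom d,
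\end{equation}
where the distance is taken in $L^2$. Equivalently, $\la$ is the infimum of the non-zero spectrum of $d^*d$. It is positive if and only if $d$ has closed range.

By a {\it chain} we mean a real normal current $T$ with compact support in $X$ (see \cite{Federer}, 4.1.7). Real linear combinations of smooth simplices are examples. We write $m_T$ for the mass measure of $T$ and $\M(T)=m_T(X)$ for its mass. A {\it $k$-boundary} is a current $z=\pa T$, where $T$ is a $(k+1)$-chain.

\begin{definition}\label{D:fill}
{\rm
For a $k$-boundary $z$ and $\eps>0$ put
$$
\Fill_\eps(z)=\inf\{\M(T)\,|\ \M(z-\pa T)\le\eps\},\qquad
\Fill(z)=\sup_{\eps>0}\Fill_\eps(z),
$$
where $T$ runs over $(k+1)$-chains. The {\it isoperimetric constant} $h=h_k(X)$ is the largest number such that $h\Fill(z)\le\M(z)$ for all $k$-boundaries $z$.
}
\end{definition}

The small remainder $z-\pa T$ makes room for fillings of finite mass which extend to infinity. On a closed manifold it plays no role, since it bounds a chain of mass $O(\eps)$, and $h$ is the constant for exact real cycles used in \cite{Zung}. The function $\Fill$ is subadditive, and
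\begin{equation}\label{E:test}
z(\ga)\le\Fill(z)\,\sup|d\ga|
\end{equation}
for every bounded smooth $k$-form $\ga$.

We measure the growth of $X$ by
$$
V(s)=\sup_{x\in X}\int_X e^{-2s\rho(x,y)}\,dy,\qquad
\mu=\limsup_{R\to\infty}\frac1R\log\,\sup_{x\in X}\vol B(x,R).
$$
Note that $V(s)<\infty$ for $s>\mu/2$. Our first result is symmetric in $h$ and $\sqrt\la$.

\begin{theorem}\label{T:main}
Let $X$ be $L$-regular.

{\rm (i) (Necessity of the isoperimetric inequality)} If $0\le s<\sqrt\la$, then
$$
h\ge c\,(\sqrt\la-s)\,V(s)^{-1/2}.
$$

{\rm (ii) (Sufficiency)} If $0\le s<h$, then
$$
\sqrt\la\ge c\,(h-s)\,V(s)^{-1/2}.
$$
\end{theorem}

\begin{corollary}\label{C:growth}
Let $X$ be $L$-regular. If $h>\mu/2$, then $\la>0$. If $\la>\mu^2/4$, then $h>0$. In particular, \eqref{E:equiv} holds when $\mu=0$. If $\vol B(x,R)\le LR^\nu$ for all $x$ and all $R\ge1$, then
\begin{equation}\label{E:poly}
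c\,h^{2+\nu}\le\la\le C\,h^{4/(2+\nu)},
\end{equation}
where the constants depend also on $\nu$.
\end{corollary}

To get \eqref{E:poly}, take $s=h/2$ and $s=\sqrt\la/2$ and use the bound $V(s)\le Cs^{-\nu}$. It is valid for these $s$ because $h$ and $\la$ are bounded; see \eqref{E:upper} below.

For a domain $\Om\subset\R^n$ the criterion can be checked at a single scale. Let $h^R$ be the largest number such that $h^R\Fill(\pa T)\le\M(\pa T)$ for every $(k+1)$-chain $T$ in $\Om$ which is supported in some Euclidean ball of radius $R$.

\begin{theorem}\label{T:domain}
For a uniformly Lipschitz domain $\Om\subset\R^n$ the following conditions are equivalent:

{\rm (a)} $d$ has closed range on square integrable $k$-forms;

{\rm (b)} $h_k(\Om)>0$;

{\rm (c)} $h^R>n/R$ for some $R>0$.

\noindent
Moreover, \eqref{E:poly} holds with $\nu=n$.
\end{theorem}

\begin{remark}\label{R:Maxwell}
{\rm
For $n=3$ and $k=1$, condition (a) is the spectral gap of the Maxwell operator. By the approximation theorem (\cite{Federer}, 4.2.24), it suffices in (b) to test finite unions of closed polygons which bound in $\Om$.

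Boundedness in two directions is in general neither sufficient nor necessary. In an infinite cylinder over an annulus, two distant circles around the hole show that $h_1=0$; apply \eqref{E:test} to $\ga=f(x_3)\,d\vartheta$, where $\vartheta$ is the polar angle. On the other hand, $h_1>0$ for the union of thin square tubes along the edges of the cubic lattice. This domain retracts onto a graph by a Lipschitz homotopy, and a graph carries no non-zero 1-boundaries.
}
\end{remark}

\begin{remark}\label{R:local}
{\rm
Some assumption on the local geometry is needed. For $k=0$ the constant $h$ equals $2$ divided by the inner diameter, and $\la$ is the gap of the Neumann Laplacian. The classical ``rooms and passages'' domains can have $h>0$ and $\la=0$.
}
\end{remark}

Neither threshold in Corollary \ref{C:growth} can be improved, and the same is true of the exponent on the left of \eqref{E:poly}.

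\begin{theorem}\label{T:precise}
{\rm (i)} For every $k\ge1$ there is a complete homogeneous manifold with $h=\mu/2>0$ and $\la=0$. There is another one with $\la=\mu^2/4>0$ and $h=0$.

{\rm (ii)} Let $k=1$ and let $\nu\ge1$ be an integer. For some $L$ there is a sequence of $L$-regular manifolds of dimension $\nu+2$, satisfying the growth condition of \eqref{E:poly}, along which $h\to0$ and $0<\la\le Ch^{2+\nu}$.
\end{theorem}

On closed manifolds, symmetry can take the place of slow growth. Without either assumption we can still bound the number of small eigenvalues. Let $N(t)$ be the number of eigenvalues of $d^*d$ on $k$-forms in $(0,t^2]$, counted with multiplicity.

\begin{theorem}\label{T:cover}
Let $X$ be closed and $L$-regular.

{\rm (i)} Suppose that for any $x,x'\in X$ some isometry of $X$ takes $x$ into $B(x',L)$. Then
\begin{equation}\label{E:cover}
\la\ge c\,\max\left\{h^3,\ \frac{h^2}{\log(2+\vol X)}\right\}.
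\end{equation}
In particular, \eqref{E:cover} holds for all finite normal coverings of a closed manifold $X_0$, with $c$ depending only on $X_0$.

{\rm (ii)} With no symmetry assumption, $N(t)\le C\,t^2h^{-3}\vol X$ for $0<t\le c$.
\end{theorem}

\begin{remark}
{\rm
The case $k=0$ shows that (i) has no converse, since along an expander family of coverings $\la\ge c$ while $h\to0$. It also shows that the symmetry cannot be omitted. If two copies of such a covering are joined by a neck of unit size, then $h\ge c/\log\vol X$ but $\la\le C/\vol X$.
}
\end{remark}

\section{Spectral gap: necessity}\label{S:nec}

Here we prove part (i) of Theorem \ref{T:main}. We first collect some facts which will also be used later.

The sets $U_i$ have diameters and volumes at most $C$. At each point $x$ some $\chi_i$ is at least $1/L$, and then $B(x,L^{-2})\subset U_i$. Following a path through a succession of such sets, we see that $B(x,R)$ meets at most $Ce^{CR}$ of the $U_i$. Together with (b) of Definition \ref{D:reg} this gives
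\begin{equation}\label{E:balls}
c\le\vol B(x,R)\le Ce^{CR},\qquad R\ge1 .
\end{equation}

We identify an integrable form $u$ with the current $\al\mapsto\langle u,\al\rangle$, where the bracket is the $L^2$ pairing. Then $\pa$ becomes the codifferential $\de$, and $m_u\le C|u|\,dx$. The operator $d$ is the adjoint of $\de$ restricted to $C_0^\infty$. So $d^*$ is the closure of this restriction, and
\begin{equation}\label{E:dual}
\dist(\al,\ker d)=\sup\{\langle\de u,\al\rangle\,|\ u\in C_0^\infty,\ \|\de u\|_2\le1\}.
\end{equation}
By the usual Meyers--Serrin argument, smooth forms are dense in $\Dom d$ in the graph norm.

We also have
\begin{equation}\label{E:upper}
h\le C,\qquad \la\le C .
\end{equation}
To see this, fix in the cube a $k$-form $\ga$ and a $(k+1)$-current $T$, both smooth and compactly supported, with $T(d\ga)=1$. Transplant them to $X$ by some $\Phi_i$. Then $z=\pa T$ satisfies $z(\ga)=1$, and $z$, $\ga$, $d\ga$ are supported in $U_i$ and bounded by $C$. Now \eqref{E:upper} follows from \eqref{E:test} and \eqref{E:dual}. In particular, $s\le C$ and $V(s)\ge c$ in both parts of Theorem \ref{T:main}.

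The following lemma is a version of de Rham's regularization.

\begin{lemma}\label{L:smooth}
There are a number $r=r(n,L)\ge1$ and linear operators $S$ and $H$ on smooth forms, of degrees $0$ and $-1$, such that
\begin{equation}\label{E:homotopy}
I=S+dH+Hd,\qquad dS=Sd,
\end{equation}
\begin{equation}\label{E:SH}
|S\al(x)|\le C\int_{B(x,r)}|\al|\,dy,\qquad \|H\al\|_p\le C\|\al\|_p,\quad 1\le p\le\infty .
\end{equation}
The values of $S\al$ and $H\al$ on a compact set depend only on the values of $\al$ on some larger compact set.
\end{lemma}

{\bf Proof.} Let $Q=(-1,1)^n$, and take $\theta\in C_0^\infty(Q)$ with integral $1$. We use the averaged Poincar\'e operator of Iwaniec and Lutoborski \cite{IL}. It is zero on functions, and on $j$-forms with $j\ge1$ it is given by
$$
K_Q\al(x)=\int_Q\theta(a)\int_0^1t^{j-1}\,\iota_{x-a}\,\al(a+t(x-a))\,dt\,da .
$$
It preserves smoothness and has the stated dependence on compact sets. We have $\al=dK_Q\al+K_Qd\al$ for $j\ge1$, and $\al=K_Qd\al+\int\theta\al$ for $j=0$. The substitution $y=a+t(x-a)$ gives
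$$
|K_Q\al(x)|\le C\int_Q|x-y|^{1-n}|\al(y)|\,dy .
$$
So $K_Q$ is bounded from $L^p(Q)$ to $L^q(Q)$ whenever $0\le 1/p-1/q\le1/(n+1)$.

Let $K_i$ be this operator transplanted to $U_i$. Put
$$
K=\sum_i\chi_iK_i,\qquad A=I-dK-Kd .
$$
Then $dA=Ad$. On forms of positive degree $A\al=-\sum d\chi_i\wedge K_i\al$. On functions $A\al=\sum\chi_i\int_Q\theta\,\Phi_i^*\al$. Hence $K$ and $A$ are bounded on every $L^p$, and for $p,q$ as above
$$
\|A\al\|_{L^q(B(x,R))}\le Ce^{CR}\,\|\al\|_{L^p(B(x,R+C))}.
$$
After $n+1$ such steps we pass from $L^1$ to $L^\infty$. Therefore $S=A^{n+1}$ and $H=K(I+A+\dots+A^n)$ have the required properties. $\square$

\ms
Suppose now that $\ka=\sqrt\la>0$. The operator $D(\al,\beta)=(d^*\beta,d\al)$ acts on pairs consisting of a $k$-form and a $(k+1)$-form. It is self-adjoint, and its spectrum lies in $\{0\}\cup\{|t|\ge\ka\}$. Put $G=g(D)$, where $g(t)=1/t$ for $t\ne0$ and $g(0)=0$. We estimate the decay of $G$ by the finite propagation speed method of \cite{CGT}, combined with a continuous version of the Chebyshev approximation used in \cite{DMS}.

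\begin{lemma}\label{L:decay}
If $f\in L^2$ vanishes outside a set $Y$, then for all $R>0$
$$
\|Gf\|_{L^2(\{\rho(\cdot,Y)>R\})}\le 2\ka^{-1}e^{-\ka R}\,\|f\|_2 .
$$
\end{lemma}

{\bf Proof.} Let $\psi=a\min(\rho(\cdot,Y),R)$ with $a>0$. Multiplication by $e^{\pm\psi}$ preserves the domain of $D$, and $e^{\psi}De^{-\psi}-D$ is a bounded operator of norm at most $a$. Hence $\|e^{\psi}e^{i\tau D}e^{-\psi}\|\le e^{a|\tau|}$. Letting $a\to\infty$, we find that $e^{i\tau D}f=0$ on $\{\rho(\cdot,Y)>R\}$ if $|\tau|<R$.

The function
$$
g_R(t)=\frac1t\left(1-\frac{\cos\big(R\sqrt{t^2-\ka^2}\,\big)}{\cosh\ka R}\right)
$$
is odd, entire of exponential type $R$, and square integrable on the real axis. By the Paley--Wiener theorem, $g_R(D)$ is a superposition of the operators $e^{i\tau D}$, $|\tau|<R$, with an integrable density. So $g_R(D)f=0$ on $\{\rho(\cdot,Y)>R\}$. It remains to note that $|g-g_R|\le(\ka\cosh\ka R)^{-1}$ on the spectrum of $D$. $\square$

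\ms
{\bf Proof of Theorem \ref{T:main}, part (i).} We may assume that $V(s)<\infty$.

(a) Let $z=\pa T$ be a $k$-boundary. Denote by $S'$ and $H'$ the transposes of $S$ and $H$, acting on compactly supported currents of finite mass. By Lemma \ref{L:smooth}, $f=S'z$ and $v=S'T$ are bounded forms with compact supports, and
\begin{equation}\label{E:split}
z=f+\pa H'z,\qquad \M(H'z)\le C\M(z),\qquad |f(y)|\le C\,m_z(B(y,r))
\end{equation}
for almost all $y$. In particular $H'z$ is a chain. Moreover $f=\pa v$. So $\langle f,\al\rangle=\langle v,d\al\rangle$ for smooth $\al$, and by density for all $\al\in\Dom d$. Thus $f\perp\ker d$. It follows that the component $u$ of degree $k+1$ of $G(f,0)$ belongs to $\Dom d^*$ and satisfies $d^*u=f$.

\ms
(b) Let us estimate $\|u\|_1$. Put $f_i=(\chi_if,0)$; only finitely many of these are non-zero. A ball of radius $r$ meets at most $C$ of the sets $U_i$, so \eqref{E:split} gives $\sum_i\|f_i\|_2\le C\M(z)$. Writing $e^{2s\rho}=1+\int_0^\rho2se^{2sR}dR$ and using Lemma \ref{L:decay}, we obtain
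$$
\big\|e^{s\rho(\cdot,U_i)}Gf_i\big\|_2^2
\le\frac1{\ka^2}\left(1+\frac{4s}{\ka-s}\right)\|f_i\|_2^2
\le\frac{4\,\|f_i\|_2^2}{(\ka-s)^2}\,.
$$
Also $\|e^{-s\rho(\cdot,U_i)}\|_2^2\le CV(s)$. The Cauchy--Schwarz inequality and summation over $i$ now give
\begin{equation}\label{E:u1}
\|u\|_1\le C(\ka-s)^{-1}V(s)^{1/2}\,\M(z).
\end{equation}

\ms
(c) It remains to replace $u$ by chains. Choose $u_j\in C_0^\infty$ with $u_j\to u$ and $\de u_j\to f$ in $L^2$. Fix $x_0\in X$ and put $\eta=\min\{1,(2-\rho(\cdot,x_0)/R)_+\}$, with $R$ so large that $\eta f=f$. The forms $\eta u_j$ are chains. Since $\supp\eta$ has finite volume, we have convergence in $L^1$:
$$
\eta u_j\to\eta u,\qquad \pa(\eta u_j)\to f-\iota_{\nabla\eta}u .
$$
The last term has $L^1$ norm at most $\|u\|_1/R$. As $R$ can be arbitrarily large, $\Fill(f)\le C\|u\|_1$. By \eqref{E:split} and \eqref{E:u1},
$$
\Fill(z)\le C\big(1+(\ka-s)^{-1}V(s)^{1/2}\big)\,\M(z).
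$$
The term $1$ can be absorbed, because $\ka\le C$ and $V(s)\ge c$. $\square$

\section{Spectral gap: sufficiency}\label{S:suff}

In this section we prove part (ii) of Theorem \ref{T:main} and deduce Theorem \ref{T:domain}.

Let $T$ be a chain and let $w\ge0$ be a smooth function. Then $wT$ is a chain, $\M(wT)=\int w\,dm_T$, and
\begin{equation}\label{E:Leibniz}
\M(\pa(wT))\le\int w\,dm_{\pa T}+\int|dw|\,dm_T .
\end{equation}
This follows from the Leibniz rule, since the comass of $dw\wedge\varphi$ is at most $|dw|$ times the comass of $\varphi$.

The next lemma says that all parts of an almost optimal filling are almost optimal.

\begin{lemma}\label{L:part}
Let $z$ be a $k$-boundary and $\eps>0$. There is a chain $T$ with $\M(z-\pa T)\le\eps$ and $|\M(T)-\Fill(z)|\le\eps$, such that
\begin{equation}\label{E:part}
\int w\,dm_T\le\Fill(\pa(wT))+\eps
\end{equation}
for every smooth function $w:X\to[0,1]$.
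\end{lemma}

{\bf Proof.} Take $\tau\in(0,\eps)$ with $\Fill_{2\tau}(z)\ge\Fill(z)-\eps/2$. Then take $T$ with $\M(z-\pa T)\le\tau$ and $\M(T)\le\Fill(z)+\eps/2$. The first two requirements hold. If a chain $T'$ satisfies $\M(\pa(wT)-\pa T')\le\tau$, then $(1-w)T+T'$ is admissible in the definition of $\Fill_{2\tau}(z)$. Taking the infimum over $T'$, we get
$$
\Fill(z)-\frac\eps2\le\M(T)-\int w\,dm_T+\Fill_\tau(\pa(wT)),
$$
which implies \eqref{E:part}. $\square$

\ms
By a {\it $\sigma$-weight} we mean a bounded positive function $w$ such that $w(x)\le e^{\sigma\rho(x,y)}w(y)$ for all $x,y\in X$.

\begin{lemma}\label{L:weight}
Let $w$ be a $\sigma$-weight with $0\le\sigma<h$, and let $\ga$ be a bounded smooth $k$-form with $|d\ga|\le w$. Then for every $k$-boundary $z$
$$
|z(\ga)|\le\frac1{h-\sigma}\int w\,dm_z .
$$
\end{lemma}

{\bf Proof.} A $\sigma$-Lipschitz function on a Riemannian manifold is a uniform limit of smooth functions whose Lipschitz constants are at most $\sigma+o(1)$ (see \cite{GW}). Applying this to $\log w$, we may assume that $w$ is smooth, so that $|dw|\le\sigma w$. By homogeneity we may also assume that $w\le1$.

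Take $T$ from Lemma \ref{L:part}. By \eqref{E:part}, the definition of $h$ and \eqref{E:Leibniz},
$$
h\Big(\int w\,dm_T-\eps\Big)\le\M(\pa(wT))\le\int w\,dm_z+\eps+\sigma\int w\,dm_T .
$$
Therefore
$$
|z(\ga)|\le|T(d\ga)|+\eps\sup|\ga|\le\frac{\int w\,dm_z+(1+h)\eps}{h-\sigma}+\eps\sup|\ga| .
$$
Now let $\eps\to0$. $\square$

\begin{proposition}\label{P:key}
Let $\al\in\Dom d$ be smooth, and let $w$ be a $\sigma$-weight with $0\le\sigma<h$. Suppose that
\begin{equation}\label{E:major}
w(x)\ge\|d\al\|_{L^2(B(x,r))},\qquad x\in X,
\end{equation}
where $r$ is as in Lemma \ref{L:smooth}. Then
$$
\dist(\al,\ker d)\le\frac{C}{h-\sigma}\,\|w\|_2 .
$$
\end{proposition}

{\bf Proof.} Let $z=\de u$ with $u\in C_0^\infty$. This is a $k$-boundary, and it annihilates exact forms. So \eqref{E:homotopy} gives
$$
\langle z,\al\rangle=z(S\al)+\langle z,Hd\al\rangle .
$$
By \eqref{E:SH} and \eqref{E:balls}, the form $S\al$ is bounded and $|dS\al|=|Sd\al|\le Cw$. Lemma \ref{L:weight} yields
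$$
|z(S\al)|\le\frac C{h-\sigma}\int w|z|\,dx\le\frac C{h-\sigma}\,\|w\|_2\|z\|_2 .
$$
Squaring \eqref{E:major} and integrating, we see that $\|d\al\|_2\le C\|w\|_2$. Hence $|\langle z,Hd\al\rangle|\le C\|w\|_2\|z\|_2$. Since $h\le C$, the result follows from \eqref{E:dual}. $\square$

\ms
{\bf Proof of Theorem \ref{T:main}, part (ii).} Let $\al\in\Dom d$ be smooth and $d\al\ne0$. The function
$$
w(x)=e^{sr}\left(\int_Xe^{-2s\rho(x,y)}|d\al(y)|^2\,dy\right)^{1/2}
$$
is an $s$-weight by the triangle inequality. It satisfies \eqref{E:major}, and by Fubini's theorem $\|w\|_2^2\le CV(s)\|d\al\|_2^2$. Proposition \ref{P:key} gives
$$
\dist(\al,\ker d)\le C(h-s)^{-1}V(s)^{1/2}\,\|d\al\|_2 .
$$
By density this holds on all of $\Dom d$. $\square$

\ms
{\bf Proof of Theorem \ref{T:domain}.} The distance $\rho$ in $\Om$ dominates the Euclidean distance, so $\vol B(x,R)\le CR^n$. Corollary \ref{C:growth} gives \eqref{E:poly} and the equivalence of (a) and (b). The equivalence of (b) and (c) will follow from
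\begin{equation}\label{E:scale}
h^R-n/R\le h\le h^R .
\end{equation}

Only the first inequality needs proof. Let $\theta:\R^n\to[0,1]$ be smooth, non-zero and supported in $\{|x|<R\}$. Put
$$
w_y(x)=\sum_{j\in\Z^n}\theta(x-y-3Rj).
$$
The summands have disjoint supports. Given $z$ and $\eps$, take $T$ from Lemma \ref{L:part}. Then $w_yT$ is a finite sum of chains supported in balls of radius $R$. By \eqref{E:part}, the subadditivity of $\Fill$ and \eqref{E:Leibniz},
$$
h^R\Big(\int w_y\,dm_T-\eps\Big)\le\int w_y\,dm_{\pa T}+\int|dw_y|\,dm_T .
$$
We integrate over $y\in[0,3R]^n$ and then let $\eps\to0$. This gives
$$
h^R\Fill(z)\int\theta\,dx\le\M(z)\int\theta\,dx+\Fill(z)\int|d\theta|\,dx .
$$
If $\theta$ runs through radially decreasing approximations of the characteristic function of the ball, then $\int|d\theta|/\int\theta\to n/R$. This proves \eqref{E:scale}. $\square$

\section{Precision examples}\label{S:examples}

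Here we prove Theorem \ref{T:precise}. We will use Donnelly's description \cite{Donnelly} of the spectrum of the Hodge Laplacian on $j$-forms in the hyperbolic space $\HH^m$. For $j\le m/2$ it is the half-line $[(\frac{m-1}2-j)^2,\infty)$, together with the point $0$ if $j=m/2$. The spectra in degrees $j$ and $m-j$ coincide.

\ms
{\bf Proof of part (i).} Let $X=\HH^{2k+1}$, so that $\mu=2k$. The spectrum in degree $k$ is $[0,\infty)$, while in degree $k-1$ it is $[1,\infty)$. So $(0,1)$ lies in the spectrum of $d^*d$ on $k$-forms, and $\la=0$. The geodesic cone over a $k$-boundary $z$ has mass at most $\M(z)/k$, because
$$
\int_0^R\left(\frac{\sinh t}{\sinh R}\right)^kdt\le\int_0^Re^{-k(R-t)}dt\le\frac1k\,.
$$
Thus $h\ge k=\mu/2$. Equality holds by Corollary \ref{C:growth}.

Now let $X=\HH^2\times\Sigma$, where $\Sigma$ is a round $k$-sphere so small that its non-zero eigenvalues in all degrees are at least $1$. Then $\mu=1$. The spectrum of a product consists of sums of points of the spectra of the factors, so $\la\ge1/4$. Apply \eqref{E:test} to $z=\{a\}\times\Sigma-\{b\}\times\Sigma$ and $\ga=f\,\omega$. Here $\omega$ is the volume form of $\Sigma$, and $f$ is a bounded smooth function on $\HH^2$ with $|df|\le1$ and $f(a)-f(b)\ge\rho(a,b)/2$. Letting $\rho(a,b)\to\infty$, we get $h=0$. By Corollary \ref{C:growth}, $\la=1/4$. $\square$

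\ms
{\bf Proof of part (ii).} Let $\ell$ be large. The constants below do not depend on $\ell$. Consider the uniformly Lipschitz domain
$$
P=\{(t,y)\in\R\times\R^{\nu-1}\,|\ |t|<2\ell,\ \ \max_i|y_i|<1+(|t|-\ell)_+\},
$$
which consists of two pyramids joined by a tube. For $\nu=1$ it is an interval. Let $\varphi(t)$ be the convolution of $(\log\ell-|t|)_+$ with an even non-negative mollifier supported in $[-1,1]$. It vanishes for $|t|\ge t_0=1+\log\ell$.

Let $\xi,\eta$ be orthonormal coordinates in $\R^2$ along the eigenvectors of the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. On $X=P\times\TT^2$, where $\TT^2=\R^2/\Z^2$, take the metric
$$
dt^2+dy^2+e^{2\varphi(t)}d\xi^2+e^{-2\varphi(t)}d\eta^2 .
$$
The matrix acts on $\TT^2$ and shifts the parameter $\varphi$ of the fiber metric by a fixed amount. Since $|\varphi'|\le1$, over each chart of $P$ a suitable power of the matrix makes the metric uniformly equivalent to the standard product metric. So $X$ is $L$-regular with $L$ independent of $\ell$. The volume form is the standard one, and hence $\vol B(x,R)\le CR^\nu$ for $R\ge1$.

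(a) Put $\al=f(t)\,d\xi$, where $f$ is a fixed smooth odd function equal to $1$ for $t\ge1$. The average of a closed 1-form over the translations of $\TT^2$ has a constant coefficient of $d\xi$. As $f$ is odd, it follows that $\al\perp\ker d$. We have $\|\al\|_2^2\ge c\ell^\nu$. Also $|d\al|=|f'|e^{-\varphi}$, so $\|d\al\|_2^2\le C\ell^{-2}$. Thus $\la\le C\ell^{-2-\nu}$.

(b) Let $z$ be a 1-boundary. First contract $y$ linearly to $0$. This sweeps out mass at most $C\ell\,\M(z)$ and does not increase the mass of the cycle. Next move $t$ linearly to $t_0$. In passing from $t$ to $t'$, lengths in the fiber are multiplied by at most $e^{|\varphi(t')-\varphi(t)|}\le\ell$. From the shape of $\varphi$ we have
$$
\int_{-t_0}^{t_0}e^{\varphi}\,dt'\le C\ell,\qquad \int_{-t_0}^{t_0}e^{-\varphi}\,dt'\le C .
$$
Considering the cases $|t|\le t_0$ and $|t|>t_0$ separately, we deduce that
$$
\Big|\int_t^{t_0}e^{|\varphi(t')-\varphi(t)|}\,dt'\Big|\le C\ell .
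$$
So the second deformation also sweeps out mass at most $C\ell\,\M(z)$. It ends with a boundary of mass at most $\ell\,\M(z)$ in a standard flat torus, where it has a filling of mass at most $C\ell\,\M(z)$.

Hence $h\ge c/\ell$, and $\la\le Ch^{2+\nu}$ by (a). Finally, \eqref{E:poly} shows that $\la>0$ and $h\le C/\ell$. $\square$

\section{Coverings of a closed manifold}\label{S:cover}

In this section we prove Theorem \ref{T:cover}, so $X$ is closed. Then $\la>0$ and $V(0)=\vol X<\infty$, and therefore $h>0$ by Theorem \ref{T:main}.

When the volume grows exponentially, every slowly varying majorant of a concentrated function has a much larger $L^2$ norm than the function itself. We avoid this loss by applying Proposition \ref{P:key} to a Gaussian random form, whose high peaks are sufficiently rare.

\begin{lemma}\label{L:Gauss}
Let $\al=\sum_{j=1}^Ng_j\al_j$, where the $\al_j$ are smooth $k$-forms and the $g_j$ are independent standard Gaussian variables. Suppose that
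$$
\sum_j\int_{B(x,r+1)}|d\al_j|^2\,dy\le b,\qquad x\in X.
$$
Then
$$
\E\dist(\al,\ker d)^2\le C\,h^{-2}\min\{h^{-1},\ \log(2+\vol X)\}\ b\,\vol X .
$$
\end{lemma}

{\bf Proof.} Fix $s\ge0$ and put
$$
p=2+\frac{4s}h+\log^+V(s),\qquad \Gamma(y)=\|d\al\|_{L^2(B(y,r+1))},
$$
$$
w(x)=C_0\left(\int_Xe^{-2s\rho(x,y)}\,\Gamma(y)^p\,dy\right)^{1/p}.
$$
If $d\al\ne0$, then $w$ is a $\sigma$-weight with $\sigma=2s/p\le h/2$. For $y\in B(x,1)$ we have $\Gamma(y)\ge\|d\al\|_{L^2(B(x,r))}$. Hence
$$
w(x)\ge C_0\,e^{-h/2}\,(\vol B(x,1))^{1/p}\,\|d\al\|_{L^2(B(x,r))}.
$$
By \eqref{E:balls} and \eqref{E:upper} we can choose $C_0=C_0(n,L)$ so that \eqref{E:major} holds. Proposition \ref{P:key} now gives, for all values of the $g_j$,
\begin{equation}\label{E:pathwise}
\dist(\al,\ker d)^2\le Ch^{-2}\|w\|_2^2 .
\end{equation}

For fixed $y$, $\Gamma(y)^2$ is a non-negative quadratic form in the $g_j$ with trace at most $b$. Diagonalizing it and using Minkowski's inequality, we get
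$$
(\E\Gamma(y)^p)^{2/p}\le b\,(\E|g_1|^p)^{2/p}\le p\,b .
$$
Since $p\ge2$ and $V(s)^{1/p}\le e$, it follows that
$$
\E w(x)^2\le(\E w(x)^p)^{2/p}\le C_0^2\,V(s)^{2/p}\,p\,b\le C\,p\,b .
$$
Together with \eqref{E:pathwise} this gives $\E\dist(\al,\ker d)^2\le Ch^{-2}p\,b\vol X$.

For $s=0$ we have $p\le C\log(2+\vol X)$. On the other hand, by \eqref{E:balls} there is $s=s(n,L)$ with $V(s)\le C$, and for this $s$ we have $p\le C/h$. $\square$

\ms
{\bf Proof of Theorem \ref{T:cover}, part (i).} Let $\al_1,\dots,\al_N$ be an orthonormal basis of the eigenspace of $d^*d$ with eigenvalue $\la$. These forms are smooth and orthogonal to $\ker d$, so $\E\dist(\al,\ker d)^2=N$.

As in P.~Li's work on homogeneous manifolds \cite{Li}, we consider the function $q=\sum_j|d\al_j|^2$. It does not depend on the choice of the basis, and so it is invariant under isometries. Its integral is $\la N$. By the hypothesis, for all $x,x'\in X$
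$$
\int_{B(x,r+1)}q\,dy\le\int_{B(x',r+1+L)}q\,dy .
$$
Averaging over $x'$ and using \eqref{E:balls}, we see that Lemma \ref{L:Gauss} applies with $b=C\la N/\vol X$. Thus
$$
N\le C\,h^{-2}\min\{h^{-1},\ \log(2+\vol X)\}\,\la N,
$$
which is \eqref{E:cover}.

For a normal covering of $X_0$, the deck transformations act transitively on the fibers. So the hypothesis holds as soon as $L$ exceeds the diameter of $X_0$. $\square$

\ms
{\bf Proof of Theorem \ref{T:cover}, part (ii).} Let $\phi_1,\dots,\phi_N$, where $N=N(t)$, be orthonormal eigenforms with eigenvalues in $(0,t^2]$. Put $\phi=\sum g_j\phi_j$. By \eqref{E:homotopy} and \eqref{E:SH},
$$
\|\phi\|_2=\dist(\phi,\ker d)\le\dist(S\phi,\ker d)+Ct\,\|\phi\|_2 .
$$
So $\|\phi\|_2\le2\dist(S\phi,\ker d)$ for $t\le c$.

The forms $d\phi_j$ are orthogonal and have norms at most $t$. For each $x$, the components of $\beta\mapsto S\beta(x)$ are linear functionals of norm at most $C$ with respect to $L^2$. Bessel's inequality gives
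$$
\sum_j|dS\phi_j(x)|^2=\sum_j|Sd\phi_j(x)|^2\le Ct^2 .
$$
Hence Lemma \ref{L:Gauss} applies to $\al_j=S\phi_j$ with $b=Ct^2$, and
$$
N=\E\|\phi\|_2^2\le C\,t^2h^{-3}\vol X.\qquad\square
$$

\end{document}
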